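\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\csf}{csf}
\DeclareMathOperator{\asc}{asc}
\newcommand{\h}{\mathcal{Y}}

\title{A short proof of the reduction from smooth to codominant permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haiman conjectured that the Kazhdan--Lusztig element of a smooth permutation has the same characters as that of some codominant permutation. Clearman, Hyatt, Shelton and Skandera proved this, and Abreu and Nigro derived it from an isomorphism between the cohomologies of two Lusztig varieties. We give a short algebraic proof: the two elements have the same diagonal entries in the standard basis of every induced sign module. The isomorphism then follows from Lusztig's character formula. We also check by hand the singular counterexample of Abreu and Nigro.
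\end{abstract}

\maketitle

\section{Introduction}

The \emph{Hecke algebra} $H_n$ of the symmetric group $S_n$ is the $\mathbb{C}(q^{\frac12})$-algebra with one generator $T_i$ for each simple transposition $s_i=(i,i+1)$, subject to
\[
T_i^2=(q-1)T_i+q,\qquad T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1},\qquad T_iT_j=T_jT_i\quad\text{for }|i-j|>1.
\]
Multiplying the generators along a reduced word for $w$ gives an element $T_w$, and these elements form a basis. We write $\ell(w)$ for the length of $w$ and use one-line notation, so that $ws_i$ is $w$ with the entries in positions $i$ and $i+1$ exchanged. In the \emph{Bruhat order}, the permutations $z\leq w$ are the products of the subwords of any one reduced word for $w$. The \emph{Kazhdan--Lusztig basis} \cite{KL} is given by
\[
q^{\frac{\ell(w)}{2}}C'_w=\sum_{z\leq w}P_{z,w}(q)T_z,
\]
where the $P_{z,w}$ are the Kazhdan--Lusztig polynomials.

\begin{Def}
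A permutation is \emph{smooth} if it avoids the patterns $3412$ and $4231$, and \emph{singular} if it does not. It is \emph{codominant} if it avoids $312$.
\end{Def}

Codominant permutations are smooth, and so are inverses of smooth permutations. It is classical (see \cite{LS,BL}) that each of the following is equivalent to smoothness of $w$: the Schubert variety of $w$ is smooth; $P_{z,w}=1$ for all $z\leq w$; $P_{e,w}=1$.

The irreducible characters $\chi^\lambda$ of $H_n$ are indexed by the partitions of $n$. Their values at $h\in H_n$ are collected in the symmetric function
\[
\ch(h):=\sum_{\lambda\vdash n}\chi^\lambda(h)s_\lambda(x),
\]
where $s_\lambda(x)$ is a Schur function. Haiman \cite[Conjecture 3.1]{Haiman} predicted that $\ch(C'_w)$ is always a sum of $P_{e,w}(1)$ terms $\ch(C'_{w_i})$ with each $w_i$ codominant. For smooth $w$ the prediction reads as follows.

\begin{conjecture}[Haiman]\label{conj:smooth}
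Every smooth $w\in S_n$ satisfies $\ch(C'_w)=\ch(C'_{w'})$ for some codominant $w'\in S_n$.
\end{conjecture}

Clearman, Hyatt, Shelton and Skandera \cite{CHSS} proved Conjecture \ref{conj:smooth} using zig-zag networks and immanants in the quantum matrix bialgebra. Abreu and Nigro \cite{AN} gave a geometric proof, and showed that the prediction fails for singular permutations. Brosnan, Hong and Lee \cite{BHL} extended the geometric argument to all Lie types and constructed a degeneration that explains it. In this note we prove the theorem of Abreu and Nigro by a direct computation in $H_n$.

\subsection{Results}
Let $X\in GL_n(\mathbb{C})$ be regular semisimple. The \emph{Lusztig variety} $\h_w(X)$ consists of the complete flags $V_\bullet$ in $\mathbb{C}^n$ such that
\[
\dim (XV_i\cap V_j)\geq|\{k\leq i;\ w(k)\leq j\}|\qquad\text{for all }i,j.
\]
It is smooth when $w$ is.\footnote{We recall the standard argument. Let $B$ be the group of invertible upper triangular matrices. The map $GL_n\to GL_n/B$, $g\mapsto g^{-1}XgB$, is a submersion: under the trace form, the cokernel of its differential at $g$ is dual to the space of strictly upper triangular matrices commuting with $g^{-1}Xg$, which is zero. So the preimage of a smooth Schubert variety is smooth, and this preimage is a $B$-bundle over $\h_w(X)$.} The following formula relates these varieties to characters (\cite{Lusztig}; see also \cite{ANhecke}).

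\begin{theorem}[Lusztig]\label{thm:lusztig}
For every $w\in S_n$, monodromy makes the intersection cohomology $IH^*(\h_w(X))$ a graded $S_n$-module, and its graded Frobenius character, with $IH^i$ weighted by $q^{\frac i2}$, is $\ch(q^{\frac{\ell(w)}{2}}C'_w)$.
\end{theorem}

Let $G_w$ be the graph on $\{1,\dots,n\}$ whose edges are the transpositions $(i,j)\leq w$. A word $\kappa=\kappa_1\cdots\kappa_n$ in the positive integers is a \emph{proper coloring} of a graph $G$ if $\kappa_i\neq\kappa_j$ on every edge. Let $\asc_G(\kappa)$ count the edges $i<j$ with $\kappa_i<\kappa_j$, and put $x_\kappa=x_{\kappa_1}\cdots x_{\kappa_n}$. The \emph{chromatic quasisymmetric function} \cite{SW} is
\[
\csf_q(G):=\sum_{\kappa\text{ proper}}q^{\asc_G(\kappa)}x_\kappa.
\]
We write $\omega$ for the involution $s_\lambda\mapsto s_{\lambda'}$. Section \ref{sec:smooth} proves the following statement, which contains \cite[Theorem 1.6]{AN} and the character formula of \cite{CHSS}.

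\begin{theorem}\label{thm:main}
Let $w\in S_n$ be smooth. Then
\begin{equation}\label{eq:csf}
\ch(q^{\frac{\ell(w)}{2}}C'_w)=\omega(\csf_q(G_w)),
\end{equation}
and there is a codominant $w'\in S_n$ with $G_{w'}=G_w$ and $\ch(C'_w)=\ch(C'_{w'})$. For every regular semisimple $X\in GL_n(\mathbb{C})$, the graded $S_n$-modules $H^*(\h_w(X))$ and $H^*(\h_{w'}(X))$ are isomorphic.
\end{theorem}

The idea is to compute diagonal entries one at a time, instead of traces. In a suitable basis of words the generators $T_i$ act by symmetric matrices, so the diagonal of $C'_w$ does not change when $w$ is inverted. After a possible inversion, erasing $n$ from $w$ changes each diagonal entry by an explicit factor, and induction finishes the computation.

Beyond the facts recalled above, the character identities require only Young's rule. Theorem \ref{thm:lusztig} enters in the last step, to pass from characters to cohomology; \cite{AN} uses it to pass in the other direction. We do not need the other ingredients of that proof: equivariant cohomology and GKM theory, the identification of monodromy with the dot action, and the description of the transpositions below $w$ from \cite{GL}. Nor do we need the networks and quantum immanants of \cite{CHSS}.

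Several of our tools are known. Lemma \ref{lem:tail} is due to Gasharov \cite{Gasharov}, who used it to factor Poincar\'e polynomials. The factorization in Lemma \ref{lem:factor} goes back to Lascoux \cite{Lascoux}, and Novelli and Thibon \cite{NT} apply it to chromatic functions. We prove both lemmas in full. The action on words is a sign twist of Jimbo's \cite{Jimbo}, and Ram \cite{Ram} computed characters from its diagonal.

The closest results to our key step, Proposition \ref{prop:diagonal}, are in \cite{CHSS} and \cite{McNulty}. The first evaluates the induced sign characters, which are sums of our entries. The second \cite[Lemma 3.5]{McNulty} determines the diagonal entries of a smooth Kazhdan--Lusztig element relative to a maximal parabolic subalgebra, by a geometric argument. See also \cite{OY} for a related description of $\csf_q$ by colorings of annular webs. Our contribution is the elementary induction.

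The same circle of ideas simplifies the results of \cite{AN} on characters of singular permutations.

\begin{theorem}[Abreu--Nigro]\label{thm:singular}\leavevmode
\begin{enumerate}
\item Suppose that $w$ is singular, and that $ws$ is smooth and $sws<w$ for a simple transposition $s$. Then $P_{e,w}=1+q$ and $\ch(C'_w)=(q^{-\frac12}+q^{\frac12})\ch(C'_{ws})$.
\item For $w=62754381$ we have $P_{e,w}=1+q$, but $\ch(C'_w)$ is not of the form $\ch(C'_{w_-})+\ch(C'_{w_+})$ with $w_-$ and $w_+$ codominant.
\end{enumerate}
\end{theorem}

In Section \ref{sec:singular}, a comparison of one coefficient replaces the pattern analysis behind (1), and a short table replaces the exhaustive search behind (2). We do not revisit the geometric description that accompanies (1) in \cite[Theorem 1.7]{AN}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:smooth}

Put $v=q^{\frac12}$ and $c_w=\sum_{z\leq w}T_z$, so that $c_w=v^{\ell(w)}C'_w$ when $w$ is smooth. Let $M$ be the $\mathbb{C}(v)$-vector space with basis the words $\kappa=\kappa_1\cdots\kappa_n$, and let $\langle\,,\rangle$ be the bilinear form for which this basis is orthonormal. The group $S_n$ acts on words by permuting positions, and $H_n$ acts on $M$ by
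\begin{equation}\label{eq:action}
T_i\kappa=\begin{cases}
v\,s_i\kappa&\text{if }\kappa_i>\kappa_{i+1},\\
-\kappa&\text{if }\kappa_i=\kappa_{i+1},\\
v\,s_i\kappa+(q-1)\kappa&\text{if }\kappa_i<\kappa_{i+1}.
\end{cases}
\end{equation}
These are the usual formulas for induced sign modules. Indeed, let $\kappa^0$ be a weakly decreasing word, whose stabilizer is a Young subgroup $S_\alpha$, and let $z$ run over the shortest representatives of $S_n/S_\alpha$. Then $z\kappa^0\mapsto v^{-\ell(z)}T_z\otimes1$ identifies the span of the rearrangements of $\kappa^0$ with the module induced from the character $T_i\mapsto-1$ of the Hecke algebra of $S_\alpha$. Multiplicities in induced modules are the same as at $q=1$ \cite[Section 9.1]{GP}. By Young's rule, $\chi^\lambda$ therefore occurs with multiplicity the Kostka number $K_{\lambda'\alpha}$, which is the coefficient of $x_{\kappa^0}$ in $s_{\lambda'}$. Taking traces gives
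\begin{equation}\label{eq:trace}
\omega(\ch(h))=\sum_\kappa\langle h\kappa,\kappa\rangle\,x_\kappa\qquad\text{for all }h\in H_n.
\end{equation}

We make two observations. First, the matrix of each $T_i$ is symmetric, so the transpose of $T_z$ is $T_{z^{-1}}$. Inversion preserves the Bruhat order, and hence
\begin{equation}\label{eq:inverse}
\langle c_{w^{-1}}\kappa,\kappa\rangle=\langle c_w\kappa,\kappa\rangle,\qquad G_{w^{-1}}=G_w,\qquad \ell(w^{-1})=\ell(w).
\end{equation}
Second, let $i$ be a \emph{descent} of $w$, that is, $w(i)>w(i+1)$. Then $w$ has a reduced word ending in $s_i$, so
\begin{equation}\label{eq:lift}
z\leq w\iff zs_i\leq w.
\end{equation}
It follows that $c_w\in H_n(1+T_i)$, and \eqref{eq:action} gives
\begin{equation}\label{eq:sort}
c_w\kappa=0\quad\text{if }\kappa_i=\kappa_{i+1},\qquad\qquad c_w\kappa=v\,c_w(s_i\kappa)\quad\text{if }\kappa_i<\kappa_{i+1}.
\end{equation}

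Say that $w\in S_n$ has a \emph{tail} at $d$ if $n=w(d)>w(d+1)>\dots>w(n)$.

\begin{lemma}\label{lem:tail}
If $w$ is smooth, then $w$ or $w^{-1}$ has a tail.
\end{lemma}
\begin{proof}
Suppose that neither does, and let $d=w^{-1}(n)$. There are $d<i<j$ with $w(i)<w(j)$. We have $w(i)<w(n)$, since otherwise $n,w(i),w(j),w(n)$ is a $4231$ pattern. The same argument for $w^{-1}$ gives a value $k$ with $w(n)<k<n$ and $w^{-1}(k)<d$. Then $k,n,w(i),w(n)$ is a $3412$ pattern.
\end{proof}

\begin{lemma}\label{lem:factor}
Let $w\in S_n$ have a tail at $d$, and let $u\in S_{n-1}$ be obtained from $w$ by erasing $n$. Then
\[
c_w=c_u\sum_{j=d}^nT_{n-1}T_{n-2}\cdots T_j,
\]
where the term $j=n$ is $1$, and $G_w$ is obtained from $G_u$ by joining $n$ to $d,\dots,n-1$.
\end{lemma}
\begin{proof}
Put $\rho_j=s_{n-1}\cdots s_j$, with $\rho_n=e$. For $y\in S_{n-1}$, the product $y\rho_j$ is $y$ with $n$ inserted in position $j$. So these products are distinct, their lengths are $\ell(y)+n-j$, and $w=u\rho_d$. The formula for $c_w$ thus amounts to
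\[
\{z;\ z\leq w\}=\{y\rho_j;\ y\leq u,\ d\leq j\leq n\}.
\]
The inclusion $\supseteq$ is clear from subwords. Conversely, any $z\leq w$ is some $y\leq u$ times a subword of $\rho_d$. Cutting that subword at its first omitted letter writes it as $\rho_jg$, where $j\geq d$ and $g$ is a possibly empty word in $s_d,\dots,s_{j-2}$. Since $g$ commutes with $\rho_j$, we get $z=(yg)\rho_j$. As $d,\dots,n-2$ are descents of $u$, we have $yg\leq u$ by \eqref{eq:lift}.

In particular, a transposition fixing $n$ lies below $w$ exactly when it lies below $u$. By \eqref{eq:lift} again, $(i,n)=(s_i\cdots s_{n-2})\rho_i$ lies below $w$ exactly when $i\geq d$.
\end{proof}

\begin{proposition}\label{prop:diagonal}
If $w\in S_n$ is smooth, then $G_w$ has $\ell(w)$ edges, and for every word $\kappa$,
\[
\langle c_w\kappa,\kappa\rangle=\begin{cases}q^{\asc_{G_w}(\kappa)}&\text{if $\kappa$ is a proper coloring of $G_w$,}\\0&\text{otherwise.}\end{cases}
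\]
\end{proposition}
\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. By \eqref{eq:inverse} and Lemma \ref{lem:tail}, we may assume that $w$ has a tail at some $d$. The permutation $u$ of Lemma \ref{lem:factor} is smooth. Passing from $u$ to $w$ adds $n-d$ both to the length and to the number of edges, which gives the first claim.

Consider the pairs $d\leq i<j\leq n$ with $\kappa_i<\kappa_j$. Let $a$ count those with $j=n$, and $b$ the others. Let $\sigma$ be $\kappa$ with the letters in positions $d,\dots,n$ sorted into weakly decreasing order. Since $d,\dots,n-1$ are descents of $w$, Equation \eqref{eq:sort} gives
\[
c_w\kappa=v^{a+b}c_w\sigma.
\]
If two of the letters $\kappa_d,\dots,\kappa_n$ are equal, then $c_w\sigma=0$ by \eqref{eq:sort}. In that case $\kappa$ is not proper, because $\{d,\dots,n\}$ is a clique of $G_w$ by \eqref{eq:lift}, and we are done.

Assume now that these letters are distinct. The first line of \eqref{eq:action} gives $T_{n-1}\cdots T_j\sigma=v^{n-j}\sigma^{(j)}$ for $j\geq d$, where $\sigma^{(j)}$ is $\sigma$ with its $j$-th letter moved to the end. By Lemma \ref{lem:factor},
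\[
c_w\kappa=v^{a+b}\sum_{j=d}^nv^{n-j}c_u\sigma^{(j)}.
\]
The element $c_u$ does not touch the last letter, so $\kappa$ can appear only in the term with $\sigma_j=\kappa_n$, that is, $j=n-a$. The word $\sigma^{(n-a)}$ is $\kappa$ with positions $d,\dots,n-1$ sorted, so \eqref{eq:sort} applied to $u$ gives $c_u\kappa=v^bc_u\sigma^{(n-a)}$. Therefore
\[
\langle c_w\kappa,\kappa\rangle=v^{2a+b}\langle c_u\sigma^{(n-a)},\kappa\rangle=q^a\langle c_u\kappa,\kappa\rangle.
\]
The last bracket is the diagonal entry of $c_u$ at $\kappa_1\cdots\kappa_{n-1}$. The edges of $G_w$ at $n$ are properly colored, and exactly $a$ of them are ascents, so the induction hypothesis completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Equation \eqref{eq:trace} and Proposition \ref{prop:diagonal} give \eqref{eq:csf}.

To construct $w'$, let $d_j$ be the least $i\leq j$ with $(i,j)\leq w$, where $(j,j)=e$. Subwords of the reduced word $s_i\cdots s_{j-1}\cdots s_i$ show that $(i',j')\leq(i,j)$ whenever $i\leq i'\leq j'\leq j$. Hence
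\begin{equation}\label{eq:graph}
d_1\leq\dots\leq d_n,\qquad\text{and the edges of $G_w$ are the pairs $(i,j)$ with }d_j\leq i<j.
\end{equation}
Starting from the empty word, insert $j$ in position $d_j$ for $j=1,\dots,n$ in turn, and call the result $w'$. Since $d_{j-1}\leq d_j$, the permutation obtained at step $j$ has a tail at $d_j$, by induction. So for every $j$, the entries of $w'$ that follow $j$ and are smaller than $j$ decrease, which means that $w'$ is codominant. Lemma \ref{lem:factor}, applied at each step, gives $G_{w'}=G_w$.

Now $\ch(c_w)=\ch(c_{w'})$ by \eqref{eq:csf}, and $\ell(w)=\ell(w')$ by Proposition \ref{prop:diagonal}. Thus $\ch(C'_w)=\ch(C'_{w'})$. Finally, $\h_w(X)$ and $\h_{w'}(X)$ are smooth, so their intersection cohomology is their cohomology. By Theorem \ref{thm:lusztig}, the two graded $S_n$-modules have the same graded character, and so they are isomorphic.
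\end{proof}

\section{Proof of Theorem \ref{thm:singular}}\label{sec:singular}

We use some standard facts from \cite{KL,KL2}. Every $P_{e,z}$ has non-negative integer coefficients and constant term $1$. If $sy<y<ys$, then
\begin{equation}\label{eq:mult}
C'_sC'_y=(v^{-1}+v)C'_y,\qquad C'_yC'_s=C'_{ys}+\sum_{z<y,\ zs<z}\mu(z,y)C'_z,
\end{equation}
where $\mu(z,y)$ is the coefficient of $v^{\ell(y)-\ell(z)-1}$ in $P_{z,y}$.

\begin{proof}[Proof of (1)]
Put $y=ws$. The inequality $sws<w$ forces $\ell(sws)=\ell(w)-2$, so $sy<y<ys$, and in particular $s\leq y$. Since $y$ is smooth, the second equation in \eqref{eq:mult} reads
\[
c_y(1+T_s)=v^{\ell(w)}C'_w+q\sum_{z\in Z}v^{\ell(z)}C'_z,
\]
where $Z$ is the set of $z<y$ with $\ell(z)=\ell(y)-1$ and $zs<z$. Comparing coefficients of $T_e$, we get
\[
1+q=P_{e,w}+q\sum_{z\in Z}P_{e,z}.
\]
As $w$ is singular, $P_{e,w}(1)\geq2$. Hence $Z$ is empty, $P_{e,w}=1+q$ and $C'_w=C'_yC'_s$. Characters are traces, so $\ch(C'_w)=\ch(C'_sC'_y)=(v^{-1}+v)\ch(C'_y)$.
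\end{proof}

For (2), we encode a graph $G$ of the form \eqref{eq:graph} by the sequence $a_j=j-d_j$. It satisfies
\begin{equation}\label{eq:area}
a_1=0,\qquad 0\leq a_{j+1}\leq a_j+1,
\end{equation}
and its sum is the number of edges. We use two invariants that depend linearly on $\csf_1(G)$. The first is the number of proper colorings with $t$ colors, which equals $\prod_j(t-a_j)$, as one sees by coloring the vertices in order. The second is the number $\tau(G)$ of independent sets of size three, which is the coefficient of $x_1^3x_2\cdots x_{n-2}$ divided by $(n-3)!$. A triple $i<j<k$ is independent exactly when $i<d_j$ and $j<d_k$, so
\begin{equation}\label{eq:tau}
\tau(G)=\sum_j(d_j-1)\,|\{k;\ d_k>j\}|.
\end{equation}

\begin{proof}[Proof of (2)]
The entries $6,2,5,1$ show that $w$ is singular. The permutation $y=ws_1=26754381$ is codominant and $s_1y<y<w$, so (1) applies. The graph $G_y$ has sequence $01123441$, so $\ell(y)=16$ and $\tau(G_y)=4$. Suppose that
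\[
(v^{-1}+v)\ch(C'_y)=\ch(C'_{w_-})+\ch(C'_{w_+}),
\]
with $w_\pm$ codominant and $\ell(w_-)\leq\ell(w_+)$. For smooth $z$, the character $T_i\mapsto q$ takes $C'_z$ to a Laurent polynomial with leading term $v^{\ell(z)}$. Therefore $\ell(w_+)=17$. Let $G_\pm$ be the graphs of $w_\pm$, with sequences $a^\pm$. By \eqref{eq:csf} we have $\csf_1(G_-)+\csf_1(G_+)=2\csf_1(G_y)$, so $\tau(G_-)+\tau(G_+)=8$ and
\[
\prod_j(t-a^-_j)+\prod_j(t-a^+_j)=2t(t-1)^3(t-2)(t-3)(t-4)^2.
\]

Both products count colorings, so both vanish at $t=4$. By \eqref{eq:area}, each of $a^\pm$ then contains $0,1,2,3,4$. Let $A^\pm$ be the multiset of the three remaining entries. After cancelling common factors, the right side is $2t^3-12t^2+18t-8$. So $A^+$ has sum $17-10=7$, $A^-$ has sum $5$, and their elementary symmetric functions $(e_2,e_3)$ add up to $(18,8)$. The possible values are
\[
\begin{array}{c|ccccc}
A^-&500&410&320&311&221\\\hline
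(e_2,e_3)&(0,0)&(4,0)&(6,0)&(7,3)&(8,4)
\end{array}
\]
\[
\begin{array}{c|cccccccc}
A^+&700&610&520&430&511&421&331&322\\\hline
(e_2,e_3)&(0,0)&(6,0)&(10,0)&(12,0)&(11,5)&(14,8)&(15,9)&(16,12)
\end{array}
\]
and so $(A^-,A^+)$ is $(410,421)$ or $(311,511)$. The next table lists all sequences with these entries that satisfy \eqref{eq:area}, followed by their values of $\tau$, computed from \eqref{eq:tau}, in the same order.
\[
\begin{array}{c|l|l}
A^-=410&00112344,\ 00123441,\ 01012344,\ 01123440,\ 01234401,\ 01234410&6,6,2,6,2,6\\
A^+=421&01122344,\ 01123442,\ 01212344,\ 01223441,\ 01234412,\ 01234421&1,3,0,3,0,1\\\hline
A^-=311&01112334,\ 01123341,\ 01233411,\ 01112343,\ 01123431,\ 01234311&2,5,3,3,5,2\\
A^+=511&01112345,\ 01123451,\ 01234511&0,4,0
\end{array}
\]
In neither case can $\tau(G_-)+\tau(G_+)$ equal $8$, a contradiction.
\end{proof}

\end{document}
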